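\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\S{\mathcal{S}}
\def\F{\mathbb{F}}

\title{A direct proof of a characterisation of elementary pseudo-caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rottey and Van de Voorde (2015) showed that a large pseudo-cap in $\PG(4n-1,q)$, $q>2$, is elementary as soon as its projections from two of its elements lie in Desarguesian spreads. We give a short, self-contained proof by linear algebra. Each projection supplies three coordinates over $\F_{q^n}$. A subfield argument shows that the two triples can be chosen to share two coordinates, and the four resulting coordinates exhibit the pseudo-cap as a field reduced cap. The proof also covers $q=2$. As a corollary, we recover the fact that a weak egg in $\PG(4n-1,q)$ with two good elements is elementary.
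\end{abstract}

\section{Preliminaries}

This note is concerned with recognising, from two projections, that a pseudo-cap comes from a cap over a larger field. Our purpose is to prove the main theorem of \cite{RV} straight from the definitions. The whole proof is in Section \ref{sec:caps} and relies on no result from the literature. Section \ref{sec:eggs} treats the application to eggs. We first fix the terminology.

Throughout, $K=\F_{q^n}$ and $V$ is the $4n$-dimensional $\F_q$-vector space underlying $\PG(4n-1,q)$. We identify a projective $(d-1)$-space with the corresponding vector subspace of dimension $d$, and write spans as sums. Since every pseudo-cap with $n=1$ is elementary, we assume $n>1$, and we let $k$ be the largest divisor of $n$ smaller than $n$.

\begin{definition}
A {\em pseudo-cap} in $\PG(4n-1,q)$ is a set $\E$ of at least three $(n-1)$-spaces such that the sum of any three of them is direct.
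\end{definition}

We call a one-dimensional $K$-subspace of $K^r$ a {\em $K$-point}. A {\em Desarguesian spread} of an $rn$-dimensional $\F_q$-space $U$ is the set of preimages of the $K$-points under some $\F_q$-linear bijection $U\to K^r$. This is the usual construction by {\em field reduction}; see \cite{LV}.

\begin{definition}
A pseudo-cap $\E$ is {\em elementary} if it lies in a Desarguesian spread, that is, if some $\F_q$-linear bijection $V\to K^4$ maps each element of $\E$ onto a $K$-point. These $K$-points then form a cap of $\PG(3,q^n)$.
\end{definition}

An element $A\in\E$ {\em induces} the partial spread $\{(A+E)/A \mid E\in\E,\ E\neq A\}$ of $V/A$. For brevity, we call $A$ a {\em Desarguesian element} if this partial spread extends to a Desarguesian spread. Written out, this says:
\begin{quote}
there is an $\F_q$-linear surjection $V\to K^3$ with kernel $A$ which maps every other element of $\E$ onto a $K$-point.
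\end{quote}

The result to be proved is the following.

\begin{theorem}{\rm \cite{RV}}\label{thm:RV}
Let $q>2$ and let $\E$ be a pseudo-cap in $\PG(4n-1,q)$ with
\begin{equation}\label{eq:size}
|\E|>\begin{cases} q^{n+k}+q^n-q^k+1 & \text{if $q$ is odd,}\\ q^{n+k}+q^n+2 & \text{if $q$ is even.}\end{cases}
\end{equation}
Then $\E$ is elementary if and only if it has two Desarguesian elements.
\end{theorem}

The proof in \cite{RV} counts the $(3n-1)$-spaces joining the two given elements to a third one, deduces that the two induced spreads agree on a $(2n-1)$-space, and combines them into one spread. It depends on two structural results. The first determines the possible intersection sizes of two Desarguesian spreads of $\PG(2n-1,q)$ and is the source of the restriction $q>2$ (\cite[Corollary 1.8]{PsO}; see \cite{CMPSS} for higher dimensions). The second is an existence and uniqueness lemma for extensions of Desarguesian spreads, proved with reguli and their transversals.

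We keep the count and the overall plan of \cite{RV}, but need neither structural result. The first is replaced by the observation that the elements at which an additive map is multiplicative form a subfield. The second disappears, because the required bijection $V\to K^4$ can simply be written down. Theorem \ref{thm:main} gives the statement for all $q$.

The closest algebraic argument is that of Adriaensen and Ball \cite[Section 5.1]{AB}, on additive MDS codes with two linear projections. In $\PG(4n-1,q)$, their setting is that of pseudo-caps in which every {\em four} elements span the whole space. They too compare the two projections through a map that turns out to be semilinear, using a standard form for the code, linearised polynomials and an induction over subfields. These three tools are not needed below.

\section{Characterising elementary pseudo-caps}\label{sec:caps}

\subsection{Semilinear maps and pseudo-arcs}

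An additive bijection $\varphi$ of $K^r$ is {\em semilinear} if there is an automorphism $\sigma$ of $K$ with $\varphi(\lambda w)=\sigma(\lambda)\varphi(w)$ for all $\lambda\in K$ and $w\in K^r$. Such a map permutes the $K$-points. The first lemma is a converse. Its proof uses the standard normalisation of three spread elements \cite{BB}; compare also the semilinearity lemma in \cite[Section 5.1]{AB}.

\begin{lemma}\label{lem:semilinear}
An $\F_q$-linear bijection $\varphi$ of $K^2$ that maps at least $q^k+2$ $K$-points onto $K$-points is semilinear.
\end{lemma}

\begin{proof}
The group $\GL(2,K)$ is $3$-transitive on $K$-points. Composing $\varphi$ on both sides with elements of this group, we may assume that $\varphi$ stabilises $K(1,0)$, $K(0,1)$ and $K(1,1)$. Then $\varphi(x,y)=(f(x),f(y))$ for an $\F_q$-linear bijection $f$ of $K$. After multiplying $\varphi$ by a scalar, we have $f(1)=1$.

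The image of $K(1,t)$ is $\{(f(x),f(tx))\mid x\in K\}$ and contains $(1,f(t))$. So it is a $K$-point exactly when $t$ belongs to
\[
F=\{t\in K\mid f(tx)=f(t)f(x)\text{ for all }x\in K\}.
\]
In particular, $|F|\geq q^k+1$. The set $F$ contains $\F_q$ and is closed under addition. It is also closed under multiplication, since $f(stx)=f(s)f(t)f(x)=f(st)f(x)$ for $s,t\in F$. Hence $F=\F_{q^d}$ for a divisor $d>k$ of $n$. Thus $F=K$, and $f$ is a field automorphism.
\end{proof}

The second lemma is the classical bound of Thas \cite{Thas} on pseudo-arcs. We include the standard argument.

\begin{lemma}\label{lem:arc}
A $(3n-1)$-space $H$ contains at most $q^n+2$ elements of a pseudo-cap, and at most $q^n+1$ if $q$ is odd.
\end{lemma}

\begin{proof}
Let $\A$ be the set of elements contained in $H$. For $E\in\A$, the other members of $\A$ project to a partial spread of the $2n$-dimensional space $H/E$. So $|\A|-1\leq q^n+1$, and in case of equality they project to a spread. Assume equality, and take $v\in H$ lying in no member of $\A$, for instance the sum of nonzero vectors from two different members. For each $E\in\A$ there is then exactly one other member $E'$ with $v\in E+E'$. This divides $\A$ into pairs, so $q^n+2$ is even.
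\end{proof}

\subsection{Pseudo-caps with two Desarguesian elements}

We now merge the two coordinate systems. The size of the pseudo-cap plays no part in this step.

\begin{theorem}\label{thm:merge}
Let $A$ and $B$ be distinct Desarguesian elements of a pseudo-cap $\E$ in $\PG(4n-1,q)$. If there are at least $q^k+2$ different spaces $A+B+E$ with $E\in\E\setminus\{A,B\}$, then $\E$ is elementary.
\end{theorem}

\begin{proof}
By definition, there are $\F_q$-linear surjections
\[
\alpha=(\pi,a)\colon V\to K^2\times K,\qquad \beta=(\rho,b)\colon V\to K^2\times K,
\]
with kernels $A$ and $B$ respectively, each of which maps the remaining elements of $\E$ onto $K$-points. Composing with elements of $\GL(3,K)$, we arrange that $\alpha(B)=\beta(A)=K(0,0,1)$. Then $\pi$ and $\rho$ are surjections onto $K^2$ with the same kernel $A+B$. So $\rho=\varphi\circ\pi$ for an $\F_q$-linear bijection $\varphi$ of $K^2$.

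Every $E\in\E\setminus\{A,B\}$ meets $A+B$ trivially, so $\pi(E)$ and $\varphi(\pi(E))=\rho(E)$ are both $K$-points. Since $\pi^{-1}(\pi(E))=A+B+E$, at least $q^k+2$ different $K$-points $\pi(E)$ occur. By Lemma \ref{lem:semilinear}, $\varphi$ is semilinear, say with automorphism $\sigma$, and $\sigma$ fixes $\F_q$ elementwise. The map $(w,z)\mapsto(\varphi^{-1}(w),\sigma^{-1}(z))$ of $K^2\times K$ is therefore $\F_q$-linear and permutes the $K$-points. Composing $\beta$ with it, we may assume that $\rho=\pi$.

Now consider
\[
\theta=(\pi,a,b)\colon V\to K^4.
\]
Its kernel is $A\cap B=0$, so $\theta$ is an $\F_q$-linear bijection. It maps $A$ onto $K(0,0,0,1)$ and $B$ onto $K(0,0,1,0)$. Let $E$ be any other element and fix a nonzero $e\in E$. For each $v\in E$ there are $\lambda,\mu\in K$ with $\alpha(v)=\lambda\alpha(e)$ and $\beta(v)=\mu\beta(e)$. Then $\lambda\pi(e)=\pi(v)=\mu\pi(e)$ and $\pi(e)\neq0$, so $\lambda=\mu$ and $\theta(v)=\lambda\theta(e)$. As $E$ has $q^n$ vectors, $\theta(E)$ is the $K$-point $K\theta(e)$.
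\end{proof}

Counting as in \cite{RV}, we arrive at Theorem \ref{thm:RV} without the restriction on $q$.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power. A pseudo-cap $\E$ in $\PG(4n-1,q)$ satisfying \eqref{eq:size} is elementary if and only if it has two Desarguesian elements.
\end{theorem}

\begin{proof}
If $\E$ is elementary, identify $V$ with $K^4$ so that the elements of $\E$ are $K$-points. For every $A\in\E$, the $K$-linear map $K^4\to K^4/A\cong K^3$ shows that $A$ is Desarguesian.

Conversely, let $A\neq B$ be Desarguesian elements. Put $s=q^n-1$ if $q$ is odd and $s=q^n$ if $q$ is even. Condition \eqref{eq:size} reads $|\E|-2>(q^k+1)s$. By Lemma \ref{lem:arc}, each space $A+B+E$ contains at most $s$ elements of $\E\setminus\{A,B\}$. So there are at least $q^k+2$ such spaces, and Theorem \ref{thm:merge} applies.
\end{proof}

If every four elements of $\E$ span $V$, the spaces $A+B+E$ are all different and Theorem \ref{thm:merge} needs only $|\E|\geq q^k+4$. This is the bound for linearity obtained for such sets in \cite[Section 5.1]{AB}.

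\section{A corollary for good eggs}\label{sec:eggs}

\begin{definition}
A {\em weak egg} in $\PG(4n-1,q)$ is a pseudo-cap with $q^{2n}+1$ elements. It is {\em good} at its element $A$ if the span of $A$ and any two further elements contains exactly $q^n+1$ elements.
\end{definition}

Rottey and Van de Voorde used their argument to show that two good elements force a weak egg to be elementary, which answered \cite[Problem A.5.6]{TGQ}. To recover this, we need that good elements are Desarguesian. This fact is also in \cite{RV} and, for eggs, in \cite[Remark 5.1.7]{TGQ}. For completeness we derive it, as \cite{RV} does, from the following classical theorem. A spread is {\em normal} if the span of any two members is a union of members.

\begin{theorem}{\rm \cite{BC}}\label{thm:normal}
For $r>2$, every normal $(n-1)$-spread of $\PG(rn-1,q)$ is Desarguesian.
\end{theorem}

\begin{lemma}\label{lem:good}
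If a weak egg in $\PG(4n-1,q)$ is good at $A$, then $A$ is a Desarguesian element.
\end{lemma}

\begin{proof}
Put $Q=q^n\geq4$, and let $\S$ be the partial spread induced in $U=V/A$. Call the span of two members of $\S$ a {\em block}. Each block contains exactly $Q$ of the $Q^2$ members, so members and blocks form an affine plane of order $Q$.

Two distinct blocks $L,M$ through a member $S$ meet exactly in $S$. Indeed, if $v\in(L\cap M)\setminus S$, each of the $2(Q-1)$ other members in $L$ or $M$ would contain a different vector of the coset $v+S$, which has only $Q$ vectors. It follows that the $Q+1$ blocks through $S$ give a spread of $U/S$, and so cover $U$. It also follows that a member $S'$ not contained in $L$ meets $L$ trivially, because $(S+S')\cap L=S$.

Let $T$ consist of $0$ and the vectors of $U$ lying in no member of $\S$. Counting gives $|T|=Q^2$, and $|L\cap T|=Q$ for each block $L$. If $L,M$ are distinct parallel blocks, then $L\cap M\subseteq T$ and $\dim(L\cap M)\geq n$, whence
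\[
L\cap T=L\cap M=M\cap T.
\]
Each parallel class thus determines an $(n-1)$-space in $T$. These spaces are the intersections of $T$ with the blocks through any one member, so they cover $T$ and meet pairwise trivially. Adding them to $\S$ gives a spread $\D$ of $U$.

The span of a member of $\S$ and another member of $\D$ is a block, and hence a union of members of $\D$. Now let $D_1,D_2$ be distinct members of $\D\setminus\S$, and suppose that $u_1+u_2\in S\in\S$ with $u_i\in D_i$. Then both $u_i$ lie in $(S+D_1)\cap(S+D_2)=S$, so both are zero. Hence $D_1+D_2\subseteq T$, with equality since both have $Q^2$ vectors. So $\D$ is normal, and it is Desarguesian by Theorem \ref{thm:normal}.
\end{proof}

\begin{corollary}{\rm \cite{RV}}
For every prime power $q$, a weak egg of $\PG(4n-1,q)$ with two good elements is elementary.
\end{corollary}

\begin{proof}
The good elements $A$ and $B$ are Desarguesian by Lemma \ref{lem:good}. The number of spaces $A+B+E$ is $(q^{2n}-1)/(q^n-1)=q^n+1\geq q^k+2$, so Theorem \ref{thm:merge} applies.
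\end{proof}

\end{document}
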